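\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Irreducible representations without Hecke eigenvalues]{On absolutely irreducible smooth representations of $p$-adic $\GL_n$ without Hecke eigenvalues}
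\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime, let $n>2$, and let $F\neq\mathbb Q_p$ be a nonarchimedean local field of residue characteristic $p$. Over the residue field of $F$, we construct an absolutely irreducible smooth representation of $\GL_n(F)$ that has no Hecke eigenvalue over any extension field. Thus Schur's lemma does not imply the existence of Hecke eigenvalues, which answers a question of Le. The bound on $n$ is optimal. The main tool is a theory of leading terms for representations of $\PGL_3(F)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field with residue field $k$ of characteristic $p$. A smooth representation $\pi$ of $\GL_n(F)$ over an extension of $k$ \emph{has a Hecke eigenvalue} if, for some Serre weight $\sigma$, the Hecke algebra of $\sigma$ has an eigenvector in $\Hom_{\GL_n(\cO_F)}(\sigma,\pi)$. The classification of irreducible admissible representations \cite{BL94,Her11,AHHV} starts from such an eigenvector. We show that absolute irreducibility does not provide one.

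\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $F\neq\mathbb Q_p$, and let $E$ be an extension of $k$.
\begin{enumerate}
\item For every $n>2$ there is an irreducible smooth $E$-representation $\rho$ of $\GL_n(F)$, with trivial central character and endomorphism algebra $E$, such that $\rho\otimes_EE'$ is irreducible and has no Hecke eigenvalue for every extension $E'/E$.
\item Suppose that $n>4$ and $p>7$. Every division $E$-algebra of countable dimension is the endomorphism algebra of an irreducible smooth $E$-representation of $\GL_n(F)$ that has a central character and has no Hecke eigenvalue over any extension of $E$.
\end{enumerate}
\end{theorem}

\begin{remark}
These representations are necessarily nonadmissible. Part (1) is false for $n=2$: over an algebraically closed field, an irreducible representation of $\GL_2(F)$ with a central character has a Hecke eigenvalue \cite{BL94}. We do not settle the case $F=\mathbb Q_p$, nor part (2) for $n=3,4$.
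\end{remark}

Whether irreducible representations have Hecke eigenvalues is asked in \cite[Question~8]{AHHVq}. The best previous result is the last assertion of \cite[Theorem~1.1]{LS26}, due to Le and Singh and extending \cite{Le24}. It gives irreducible representations with a central character and no Hecke eigenvalue when $p>7$, $n>3$, and the center of the endomorphism algebra is strictly larger than $E$. Part (1) removes the first and third conditions and makes the second sharp. Part (2) follows from its proof together with \cite{LS26}.

The third condition is essential to the earlier method. In those examples the Hecke operators act through the center of the endomorphism algebra, and an eigenvalue is missing only because it lies in that center and not in $E$. No such example exists over an uncountable algebraically closed field. Le \cite[Remark~1.2]{Le24} asks whether scalar endomorphisms force a Hecke eigenvalue when $n>2$, and whether eigenvalues always exist over such fields. By Theorem~\ref{thm:main}, both answers are negative.

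We work directly with $\PGL_3(F)$, whose Hecke algebras are $k[T_1,T_2]$. Starting from a compact induction, we impose relations one at a time until every nonzero vector generates one of finitely many fixed vectors. Roughly, each relation cuts out a curve in the plane $\operatorname{Spec}k[T_1,T_2]$, whereas an eigenvalue is a point. Section~\ref{sec:lead} shows that relations placed deep in the Weyl chamber create no points. Section~\ref{sec:free} confines the curves to the coordinate axes. Section~\ref{sec:gl2}, the only place where $F\neq\mathbb Q_p$ is used for part (1), ensures that every subrepresentation has room for a further relation.

\subsection{Related work}

Nonadmissible irreducible representations were constructed in \cite{Le19,GLS23,Le24,LS26,Hua26,Koz26}, from diagrams for $\GL_2$ and, in higher rank, parabolic induction. Proposition~\ref{prop:trace} is a form of the theorem of Hu, Schraen and Wu \cite{Hu12,Sch15,Wu21} that supersingular representations of $\GL_2(F)$ are not finitely presented. Lemma~\ref{lem:coh} is close to results of Hu and Shotton \cite{Hu12,Sho20}. We include proofs because we need reducible representations, larger coefficient fields, and $F$ of either characteristic. The functors $\cJ$ below are variants of Emerton's ordinary parts \cite{Eme10}. Section~\ref{sec:lead} is modeled on Gr\"obner bases; the building of $\PGL_3$ was used to study compact inductions in \cite{BO03}.

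\subsection{Notation and conventions}

Fix a uniformizer $\varpi\in\cO_F$ and let $q:=|k|$. Representations are smooth, and over $k$ unless stated otherwise. Put $G:=\PGL_3(F)$, $K:=\PGL_3(\cO_F)$, and $X^0:=X\cap K$ for a subgroup $X$. Let $B=TN$ and $\overline B=T\overline N$ be the upper and lower Borel subgroups, $\alpha_1,\alpha_2$ the simple roots, and $I_1$ the upper pro-$p$ Iwahori subgroup. Put
\[
t_1:=\diag(\varpi,1,1),\qquad t_2:=\diag(\varpi,\varpi,1),\qquad K_i:=K\cap t_iKt_i^{-1}.
\]
Let $M_iN_i\supseteq B$ be the parabolic subgroup in which $M_i\cong\GL_2(F)$ is the centralizer of $t_i$. We write $\ind$ for compact induction from $K$ to $G$. For a weight $\sigma$ of $K$ we put $U_\sigma:=\ind\sigma$ and identify $\Hom_K(\sigma,V)$ with $\Hom_G(U_\sigma,V)$. Finally, put
\[
\cH:=k[T_1,T_2],\qquad \zeta:=T_1T_2,\qquad R:=\cH[1/\zeta],\qquad D_1:=T_1^2-T_2,\qquad D_2:=T_2^2-T_1.
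\]

We use the following facts from \cite{Her11}; see \cite{HV12,AHHV,GK14} for $F$ of arbitrary characteristic. They are stated there over $\overline k$ and descend to $k$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A weight $\sigma$ has $\sigma^{N^0}=\sigma^{I_1}=kv_\sigma$ and $\sigma=k[\overline N{}^0]v_\sigma$. It is determined by the character $\chi$ of $T^0$ on $v_\sigma$ and the set $\Delta(\sigma)$ of $i$ such that the $i$-th simple reflection stabilizes $kv_\sigma$. This set can be any subset of $\Delta_\chi:=\{i:\chi\circ\alpha_i^\vee=1\}$. We write $\sigma_\chi$ and $\sigma_\chi^\flat$ for the weights with $\Delta(\sigma)=\emptyset$ and $\Delta(\sigma)=\Delta_\chi$.
\item\label{F2} We have $\End_G(U_\sigma)=\cH$. If $p_i$ is the projection $\sigma\to\sigma_{\overline N{}_i^0}\cong\sigma^{N_i^0}$, then
\[
(\varphi T_i)(v)=\sum_{x\in K/K_i}xt_i\,\varphi(p_ix^{-1}v)\qquad(\varphi\in\Hom_K(\sigma,V)).
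\]
If $i\notin\Delta(\sigma)$ and $v=v_\sigma$, only the terms with $x\in N_i^0K_i$ are nonzero.
\item\label{F3} Let $\cI_\chi:=\Ind_{\overline B}^GR$, where $T^0$ acts on $R$ by $\chi$ and $t_i$ by $T_i$. Each weight $\sigma$ with character $\chi$ gives an $\cH$-linear embedding $U_\sigma\subseteq\cI_\chi$, and $U_{\sigma_\chi}[1/\zeta]=\cI_\chi$. A map $U_\sigma\to U_{\sigma'}$ is zero if the characters differ, and is otherwise multiplication by an element of $R$.
\item\label{F4} (Change of weight.) If $\sigma,\sigma'$ have the same character and $\Delta(\sigma)=\Delta(\sigma')\sqcup\{i\}$, there are maps $U_{\sigma'}\rightleftarrows U_\sigma$ whose composites are $D_i$. The same holds for $\GL_n$, with $T_i^2-T_{i-1}T_{i+1}$ in place of $D_i$.
\item\label{F5} Let $\overline Q$ be a lower parabolic subgroup of $G$ or $\GL_n(F)$ whose Levi subgroup $L$ contains the roots indexed by $\Delta(\sigma)$. For $\varphi:\sigma\to\Ind_{\overline Q}\tau$, the function $\varphi(v_\sigma)$ is supported on $\overline QN^0$. Hence, if the center of $L$ acts on $\tau$ by scalars, it generates $\Ind_{\overline Q}\tau'$, where $\tau'$ is generated by $\varphi(v_\sigma)(1)$.
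\item\label{F6} The generalized Steinberg representation attached to a set $\Delta$ of simple roots has irreducible $K$-socle, namely the weight with $\chi=1$ and $\Delta(\sigma)=\Delta$.
\end{enumerate}

An \emph{eigenvector in $V$} will mean an eigenvector of $\cH$ in some $\Hom_K(\sigma,V)\otimes\overline k$. By \ref{F3}, there are none in a compact induction. Put $h_\sigma(V):=\Hom_K(\sigma,V)[1/\zeta]$.

For a unipotent group $X$, let $\cJ^j_X(V):=\varinjlim H^j(X',V)$, the limit under corestriction over compact open subgroups $X'\subseteq X$. These form a $\delta$-functor. We write $\cJ_X:=\cJ_X^0$, whose transition maps are traces. We have $\cJ_N=\cJ_{N\cap M_i}\circ\cJ_{N_i}$. The Iwasawa decomposition and Shapiro's lemma give
\begin{equation}\label{eq:J}
\cJ^j_{N_i}(\ind\tau)\cong\ind_{M_i^0}^{M_i}H^j(N_i^0,\tau),
\end{equation}
and likewise for the Borel subgroups of $G$ and $M_i$. On Hecke algebras, $\cJ_{N_i}$ induces the Satake transform. Thus $T_i$ acts on $\cJ_{N_i}(U_\sigma)$ as the central element $t_i$, and $T_{3-i}$ acts as the Hecke operator of $M_i$ attached to $t_{3-i}$.

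\begin{lemma}\label{lem:JH}
Let $V$ be a representation of $G$.
\begin{enumerate}
\item If $i\notin\Delta(\sigma)$, then $\varphi\mapsto\varphi(v_\sigma)$ induces an injection $\Hom_K(\sigma,V)[1/T_i]\to\cJ_{N_i}(V)$ taking $T_i$ to $t_i$.
\item The same map induces an isomorphism of $R$-modules $h_{\sigma_\chi}(V)\cong\cJ_N(V)^{\chi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{F2}, $(\varphi T_i)(v_\sigma)$ is the trace of $t_i\varphi(v_\sigma)$. This gives (1) and the injectivity in (2). Put $t:=t_1t_2$. Up to a power of $t$, an element of $\cJ_N(V)^\chi$ is represented by a $\chi$-eigenvector $y\in V^{N^0}$. For large $m$, the Iwahori factorization shows that the trace of $t^my$ to $N^0$ has the form $\sum_{n\in N(k)}ny'$, where $y'$ is a $\chi$-eigenvector for the lower Iwahori subgroup. By \cite{CL76}, such a sum is zero or is the highest vector of a copy of $\sigma_\chi$.
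\end{proof}

\section{Finitely presented representations of $\GL_2$}\label{sec:gl2}

In this section, representations are those of $\GL_2(F)$ over a field $\cK\supseteq k$, with $\varpi$ acting by a fixed scalar. Let $H_1:=\GL_2(\cO_F)\varpi^{\mathbb Z}$, let $H_2$ be the normalizer of the upper Iwahori subgroup, and let $I:=H_1\cap H_2$. Then $\GL_2(F)=H_1*_IH_2$. We read the index of $H_n$ modulo $2$.

A representation is \emph{finitely presented} if it is the cokernel of a map between compact inductions of finite-dimensional representations of $H_1$. Equivalently, maps out of it commute with filtered colimits. It is \emph{coherent} if its finitely generated subrepresentations are finitely presented.

Let $Y$ be generated by a finite-dimensional $H_2$-stable subspace $Y_0$. Put $Y_{n+1}:=\cK[H_{n+1}]Y_n$ and $\overline Y_n:=Y_n/Y_{n-1}$. For $n\geq1$ there are surjections
\[
\mu_n:\Ind_I^{H_{n+1}}\overline Y_n\longrightarrow Y_{n+1}/Y_{n-1}.
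\]
If $\mu_n$ is injective, then
\begin{equation}\label{eq:grow}
\overline Y_{n+1}=\bigoplus_{g\in(H_{n+1}\smallsetminus I)/I}g\overline Y_n.
\end{equation}

\begin{lemma}\label{lem:coh}
The representation $Y$ is finitely presented if and only if $\mu_n$ is injective for all large $n$, and it is then coherent. Coherence is preserved by subrepresentations, extensions, directed unions, and quotients by finitely generated subrepresentations.
\end{lemma}

\begin{proof}
Let $Y^{(n)}$ be the degree zero homology of the coefficient system $Y_{n-1}\subseteq Y_n$ on the tree of the amalgam. Then $Y=\varinjlim Y^{(n)}$. The representation $Y^{(n)}$ is also the homology of $Y_n\subseteq\widetilde Y_{n+1}$, where $\widetilde Y_{n+1}$ is the pushout of $Y_{n-1}\leftarrow\Ind_I^{H_{n+1}}Y_{n-1}\to\Ind_I^{H_{n+1}}Y_n$. A coefficient system on a tree with injective transition maps embeds in its homology. Hence the surjection $Y^{(n)}\to Y^{(n+1)}$ is bijective exactly when $\widetilde Y_{n+1}=Y_{n+1}$, that is, when $\mu_n$ is injective. Each $Y^{(n)}$ is finitely presented, so the first assertion follows.

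Now let $Y$ be finitely presented and $Y'\subseteq Y$ finitely generated. For a large $n$, start a chain in $Y'$ from $Y'\cap Y_{n-1}\subseteq Y'\cap Y_n$. By \eqref{eq:grow} and induction, for all $m\geq n$ the map $\overline Y{}'_m\to\overline Y_m$ is injective, and so is the map $\mu_m$ for $Y'$. Thus $Y'$ is finitely presented. The last assertion is formal.
\end{proof}

Let $A\cong F$ be the upper unipotent subgroup, let $A_m:=\varpi^m\cO_F\subseteq A$, and let $t:=\diag(\varpi,1)$.

\begin{proposition}\label{prop:trace}
Suppose that $F\neq\mathbb Q_p$. If $Y$ is finitely presented and infinite-dimensional, then $\cJ_A(Y)\neq0$.
\end{proposition}

\begin{proof}
Fix an odd $n$ with $\mu_m$ injective for all $m\geq n$. Since $Y\neq Y_n$, we have $\overline Y_n\neq0$. Iterating \eqref{eq:grow} shows that, for $y_u\in Y_n$,
\begin{equation}\label{eq:indep}
\sum_{u\in A_0/A_m}ut^my_u\in Y_{n+2m-1}\quad\Longrightarrow\quad y_u\in Y_{n-1}\ \text{ for all }u.
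\end{equation}

\medskip\noindent\emph{Case 1: $F$ has characteristic $p$.}
Write $A=A_0\oplus A'$ and put $A'_m:=A'\cap A_{-m}$. For $y\in Y_n\smallsetminus Y_{n-1}$, \eqref{eq:indep} gives $\sum_{u\in A'_m}uy\neq0$ for all $m$. So the limit $\varinjlim Y^{A'_m}$ under traces is a nonzero representation of the pro-$p$ group $A_0$. Its space of invariants is $\cJ_A(Y)$, which is therefore nonzero.

\medskip\noindent\emph{Case 2: $d:=[F:\mathbb Q_p]$ is finite and at least $2$.}
Suppose that $\cJ_A(Y)=0$, so that $X:=\sum_{u\in A_0/A_1}ut$ is locally nilpotent on $Y^{A_0}$. Put $V_m:=\sum_{l=0}^m\cK[A_0]t^lY_n$ and $V:=\bigcup V_m$. Since $tY_{n-1}\subseteq Y_n$, \eqref{eq:indep} gives
\begin{equation}\label{eq:layers}
V_m/V_{m-1}\cong\Ind_{A_m}^{A_0}t^m\overline Y_n\qquad(m\geq1).
\end{equation}
Thus $X$ sends an invariant in $V_m\smallsetminus V_{m-1}$ to one in $V_{m+1}\smallsetminus V_m$. It follows that $V^{A_0}\subseteq Y_n$. The dual of $V$ is therefore finitely generated over $\Lambda:=\cK[[A_0]]$, a power series ring in $d$ variables.

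If this dual were torsion, we would have $\dim V^{p^rA_0}=O(p^{r(d-1)})$. But $\dim V_m\geq q^m$, and $A_{m+c}$ fixes $V_m$ for a constant $c$. So the dual has a nonzero map to $\Lambda$. In other words $\Hom_{A_0}(\mathcal C,V)\neq0$, where $\mathcal C:=C^\infty(A_0,\cK)$.

Let $Z\subseteq V^{A_0}$ be the space of all $\phi(1)$ with $\phi\in\Hom_{A_0}(\mathcal C,V)$. By \eqref{eq:layers}, the map $\Ind_{A_m}^{A_0}t^mV\to V$ has finite-dimensional kernel and cokernel. As $d\geq2$, we have $\Ext^j_\Lambda(\cK,\Lambda)=0$ for $j\leq1$, so every $\phi$ lifts through this map. That is,
\[
\phi(f)=\sum_{u\in A_0/A_m}u\,\psi(u^{-1}f)
\]
for some $A_m$-equivariant $\psi:\mathcal C\to t^mV$. Since $\mathcal C$ is a sum of copies of $C^\infty(A_m,\cK)$, we have $\psi(\mathcal C^{A_m})\subseteq t^mZ$. Taking $m=1$ and $f=1$ gives $Z\subseteq XZ$, so $Z=0$. Then $\phi$ kills $\mathcal C^{A_m}$ for every $m$. Hence every $\phi$ is zero, a contradiction.
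\end{proof}

\section{Leading terms}\label{sec:lead}

For $\lambda\in\mathbb N^2$, put $t_\lambda:=t_1^{\lambda_1}t_2^{\lambda_2}$, and give the elements of $Kt_\lambda K$ degree $\lambda$. Let $\omega_1,\omega_2$ be the standard basis of $\mathbb Z^2$ and $\omega:=\omega_1+\omega_2$. We order $\mathbb Z^2$ by $|\lambda|:=\lambda_1+\sqrt2\,\lambda_2$. This is a well-ordering on $\mathbb N^2$, and the simple coroots $(2,-1)$ and $(-1,2)$ are positive.

The difference $\deg g+\deg g'-\deg gg'$ is always a sum of simple coroots. So $k[G]$ has an associated graded ring $\mathcal S$, in which $g\cdot g'$ is $gg'$ if the degrees add and is zero otherwise. We recall two standard properties of the Cartan decomposition.
\begin{itemize}
\item We have $\mathcal S_{\nu+\lambda}=\bigoplus_{g\in Kt_\nu K/K}g\cdot\mathcal S_\lambda$.
\item Let $\nu\neq0$, $S:=\{i:\nu_i>0\}$, and $K_S:=\bigcap_{i\in S}K_i$. Suppose $g\in xt_\lambda K$ with $x\in K$ and $\lambda_i>0$ for $i\in S$. Then the \emph{direction} $xK_S$ of $g$ is well defined, and any nonzero product $g\cdot g'$ has the same direction. Moreover, $t_\nu\cdot g\neq0$ if and only if $x$ lies in the open cell $N^0K_S$.
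\end{itemize}

Consider a surjection $W:=\bigoplus_j\ind\tau_j\to V$, with finitely many $\tau_j$, each finite-dimensional and placed in some degree in $\mathbb N^2$. Then $W$ is a graded $\mathcal S$-module. The leading terms of elements of the kernel span a graded submodule $L\subseteq W$. The \emph{degree} of a nonzero vector of $V$ is the least leading degree of a lift. This filters $V$ by $K$-subrepresentations, with associated graded module $C:=W/L$.

We call $V$ \emph{tame} if these data can be chosen with $L$ finitely generated over $\mathcal S$. We then fix such a choice. We also fix $c\in\mathbb N^2$ that bounds, in each coordinate, the degrees of the $\tau_j$ and of the generators of $L$. Call $\lambda$ \emph{deep} if $\lambda_1>c_1$ and $\lambda_2>c_2$. All nonzero vectors in the image of a nonzero $\varphi:\sigma\to V$ have the same degree, denoted $\deg\varphi$. The formula in \ref{F2} also defines operators $T_i$ of degree $\omega_i$ on $\Hom_K(\sigma,C)$.

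\begin{lemma}\label{lem:shape}
Let $V$ be tame, and let $\nu$ and $S$ be as above.
\begin{enumerate}
\item If $\lambda_i\geq c_i$ for $i\in S$, then $C_{\lambda+\nu}=\bigoplus_{g\in Kt_\nu K/K}g\cdot C_\lambda$.
\item If $\lambda_i>c_i$ for $i\in S$, then $C_\lambda=\bigoplus_{b\in K/K_S}C_{\lambda,b}$, with summands permuted by $K$. The kernel of $t_\nu$ is the sum of the $C_{\lambda,b}$ with $b$ outside the open cell.
\item In case (2), $t_\nu$ is injective on every weight in $C_\lambda$. In particular, $T_i$ is injective on $\Hom_K(\sigma,C_\lambda)$ if $\lambda_i>c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $c$, the decomposition in (1) holds for both $W$ and $L$. So does the decomposition by directions in (2). The description of the kernel holds for $W$. It passes to $C$ because $L_{\lambda+\nu}\cap t_\nu\cdot W_\lambda=t_\nu\cdot L_\lambda$, by (1) for $W$ and $L$.

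The kernel of $t_\nu$ is $N^0$-stable. If it meets a weight $\sigma$, it contains $v_\sigma$, whose component at the identity coset is then zero. This coset is fixed by $\overline N{}^0$. By \ref{F1}, the same component vanishes on all of $\sigma$, which is absurd. The statement on $T_i$ now follows from (1).
\end{proof}

\begin{lemma}\label{lem:ext}
If $V\subseteq V'$ with $V$ tame and $V'/V\cong U_\sigma$, then $V'$ is tame.
\end{lemma}

\begin{proof}
Choose a finite-dimensional $K$-stable subspace $\tau\subseteq V'$ mapping onto $\sigma$. Add $\ind\tau$ to $W$, placing $\tau$ in a degree larger than those of all elements of $\tau\cap V$. The new module of leading terms is $L\oplus\ind(\tau\cap V)$.
\end{proof}

\begin{lemma}\label{lem:deep}
Let $V$ be tame, and let $\varphi:\sigma\to V$ have zero annihilator in $\cH$. Then $\deg(\varphi\zeta^m)-m\omega$ takes finitely many values for $m\geq0$.
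\end{lemma}

\begin{proof}
We first bound $\dim\Hom_K(\sigma,C_\lambda)$ for $\lambda$ not deep. Suppose that $\lambda_i>c_i$. Take $S=\{i\}$, let $C_\lambda^+$ be the summand at the identity coset, and put $N_i':=t_iN_i^0t_i^{-1}$. A map $\sigma\to C_\lambda$ is determined by its projection to $(C_\lambda^+)^{N_i'}$. By Lemma~\ref{lem:shape}, $C^+_{\lambda+\omega_i}=t_i\cdot C_\lambda$ is the $t_i$-conjugate of $\Ind_{N_i'}^{N_i^0}C_\lambda^+$. Hence $\dim(C_\lambda^+)^{N_i'}$ does not depend on $\lambda_i$, which gives the bound.

There are $O(x)$ non-deep $\lambda$ with $|\lambda|\leq x$, while $\varphi\cH$ has quadratic growth. So $\varphi P$ has deep degree for some $P\in\cH$. By Lemma~\ref{lem:shape}(3), $\deg(\varphi P\zeta^m)=\deg(\varphi P)+m\omega$. As $P$ raises degrees by a bounded amount, $|\deg(\varphi\zeta^m)-m\omega|$ is bounded below.

Lift the generators of $L$ to the kernel of $W\to V$. Let $\Gamma\subseteq\mathbb Z^2$ be the monoid generated by the negative simple coroots and by the differences $\lambda'-\lambda$, where $\lambda$ is the leading degree of one of these lifts and $\lambda'$ is another degree occurring in it. For a fixed finite set $\Xi$, the vectors of $\varphi\zeta^m(\sigma)$ have lifts all of whose components have degrees in $m\omega+\Xi+\Gamma$. Cancelling a leading term that lies in $L$, by means of the chosen lifts, preserves this property. Hence $\deg(\varphi\zeta^m)-m\omega\in\Xi+\Gamma$. Since $\Gamma$ has finitely many generators, all negative, only finitely many of its elements exceed a given bound.
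\end{proof}

\begin{proposition}\label{prop:deep}
Let $V$ be tame, and let $r:\sigma\to V$ have deep degree $\mu$. Then $r:U_\sigma\to V$ is injective, the nonzero vectors in its image have degree at least $\mu$, and $V/r(U_\sigma)$ is tame. If there is no eigenvector in $V$, there is none in $V/r(U_\sigma)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:shape}(1) and (3), the leading term of $r$ defines an injection $\gr U_\sigma\to C$ of degree $\mu$. So $V/r(U_\sigma)$ has associated graded module $C':=C/\gr U_\sigma$. This proves the first assertions, and $\mu$ can serve as the bound $c$ for $C'$.

Extend scalars to $\overline k$, and suppose that $\psi:\sigma'\to V/r(U_\sigma)$ is an eigenvector, of degree $\lambda$. Its leading term is killed by $T_1$ and $T_2$. Lemma~\ref{lem:shape}(3) for $C'$ gives $\lambda_1\leq\mu_1$ and $\lambda_2\leq\mu_2$.

\medskip\noindent\emph{Case 1: $\lambda\neq\mu$.}
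Say $\lambda_2<\mu_2$. Then $C'=C$ in degrees $\lambda$ and $\lambda+\omega_1$, so Lemma~\ref{lem:shape}(3) for $C$ gives $\lambda_1\leq c_1<\mu_1$. By symmetry, $\lambda_2\leq c_2$. Thus $\lambda+\omega_i<\mu$ for both $i$. The map $V\to V/r(U_\sigma)$ is bijective in degrees less than $\mu$, so $\psi$ lifts to an eigenvector in $V$. This is a contradiction.

\medskip\noindent\emph{Case 2: $\lambda=\mu$.}
Here $C'_\mu=C_\mu/\sigma$. Let $\widetilde\sigma\subseteq C_\mu$ be the preimage of $\sigma'$. By Lemma~\ref{lem:shape}(1), $t_i\cdot v_{\sigma'}=0$ in $C'$, and $t_i\cdot C_\mu$ meets $\gr U_\sigma$ in $t_i\cdot\sigma$. So $v_{\sigma'}$ has a lift $f_i\in\widetilde\sigma$ with $t_i\cdot f_i=0$.

Let $Z$ be the kernel of $t_1t_2$ on $\widetilde\sigma$. It is $I_1$-stable by Lemma~\ref{lem:shape}(2), and it embeds in $\sigma'$ by Lemma~\ref{lem:shape}(3). Hence $f_1=f_2=:f$, and $f$ spans $Z^{I_1}$.

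Decompose $C_\mu$ using $S=\{1,2\}$. The $I_1$-orbits on $K/K_S$ are indexed by the elements $w$ of the Weyl group, with $w=1$ giving the open cell. Since $t_1\cdot f=t_2\cdot f=0$, the vector $f$ is supported on orbits with $\ell(w)\geq2$. Take $w$ of minimal length in its support, and a simple reflection $s$ with $\ell(sw)<\ell(w)$. Put
\[
f':=\sum_{u\in I_1/(I_1\cap sI_1s^{-1})}usf.
\]
This vector is $I_1$-invariant and vanishes on the open cell, so it lies in $Z^{I_1}$. At each point of the orbit of $sw$, exactly one term of the sum is nonzero, whereas $f$ vanishes there. So $f'$ is not a multiple of $f$, a contradiction.
\end{proof}

\section{Free Hecke modules}\label{sec:free}

Put $h(V):=\bigoplus_\sigma h_\sigma(V)$. It is a right module over the $R$-algebra $\End_G(\bigoplus_\sigma U_\sigma)[1/\zeta]$, and each $h(U_\sigma)$ is projective. A \emph{basis} of $h(V)$ is a family of elements $u_j\in h_{\sigma_j}(V)$ inducing an isomorphism $\bigoplus_jh(U_{\sigma_j})\cong h(V)$. We call $h(V)$ \emph{free} if it has a basis. After multiplication by powers of $\zeta$, basis elements are represented by maps $U_{\sigma_j}\to V$. These maps are injective, because $h$ is nonzero on every nonzero subrepresentation of $U_{\sigma_j}$, by \ref{F3}.

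As a $K$-representation, $\cI_\chi=\mathsf C\otimes R$, where $\mathsf C:=\Ind_{\overline B{}^0}^K\chi$. For $i\in\Delta_\chi$, let $\mathsf C_i\subseteq\mathsf C$ consist of the functions that are left invariant under the $\mathrm{SL}_2(\cO_F)$ attached to $\alpha_i$. For other $i$, put $\mathsf C_i:=0$. A weight $\sigma\subseteq\mathsf C$ lies in $\mathsf C_i$ if and only if $i\in\Delta(\sigma)$. For $i\in\Delta_\chi$, put
\[
\cI^{(i)}:=\mathsf C_i\otimes R+\mathsf C\otimes D_iR.
\]
This is $G$-stable, since $\cI^{(i)}/D_i\cI_\chi$ is parabolically induced from the rank one representation $R/D_i$ of $M_{3-i}$.

\begin{lemma}\label{lem:lattice}
Inside $\cI_\chi$, we have $U_\sigma[1/\zeta]=\bigcap_{i\in\Delta(\sigma)}\cI^{(i)}$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. It shows that the map $U_{\sigma'}\to U_\sigma$ in \ref{F4} is not multiplication by a unit of $R$. As $D_i$ is irreducible, that map is multiplication by $D_i$ up to a unit.

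The case $\Delta(\sigma)=\emptyset$ is \ref{F3}. If $\Delta(\sigma)=\{i\}$, the left side contains $D_i\cI_\chi$, and it surjects onto $\cI^{(i)}/D_i\cI_\chi$ by \ref{F5}. If $\Delta(\sigma)=\{1,2\}$, then $\sigma=\mathsf C_1\cap\mathsf C_2$, and the left side contains
\[
\sigma\otimes R+D_2\cI^{(1)}+D_1\cI^{(2)}=\cI^{(1)}\cap\cI^{(2)}.\qedhere
\]
\end{proof}

Consequently, for weights $\sigma,\sigma'$ with the same character,
\begin{equation}\label{eq:hom}
h_{\sigma'}(U_\sigma)=R\cdot\prod_{i\in\Delta(\sigma)\smallsetminus\Delta(\sigma')}D_i.
\end{equation}
In particular, if $h(V)$ is free, then each $h_\sigma(V)$ is a free $R$-module.

\begin{lemma}\label{lem:free}
For every representation $\tau$ of $K$, the module $h(\ind\tau)$ is free. Let $0\to\sigma\to\tau^0\to\tau^1$ be exact, with $\sigma$ a weight and $\tau^0,\tau^1$ injective. Then $U_\sigma\to\ind\tau^0$ is part of a basis, and the cokernel of $h(\ind\tau^0)\to h(\ind\tau^1)$ is free.
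\end{lemma}

\begin{proof}
A \emph{triple} $(X;X_1,X_2)$ is a vector space with two subspaces. Put
\[
\gr X:=(X_1\cap X_2)\oplus\frac{X_1}{X_1\cap X_2}\oplus\frac{X_2}{X_1\cap X_2}\oplus\frac X{X_1+X_2}.
\]
Lifting bases of the four pieces shows that every triple is a sum of one-dimensional triples. It also shows that a morphism which is injective on $\gr$ is a split injection.

For each $\chi$, consider the triple
\[
\mathsf t_\chi(\tau):=\bigl((\mathsf C\otimes\tau)^K;(\mathsf C_1\otimes\tau)^K,(\mathsf C_2\otimes\tau)^K\bigr).
\]
There is a natural isomorphism $\Hom_K(\sigma',\ind\tau)\cong(U_{\sigma'^\vee}\otimes\tau)^K$, exchanging $T_1$ and $T_2$. Let $\chi$ be the character of $\sigma'^\vee$. By Lemma~\ref{lem:lattice}, $h_{\sigma'}(\ind\tau)$ consists of the elements of $(\mathsf C\otimes\tau)^K\otimes R$ that lie in $(\mathsf C_i\otimes\tau)^K\otimes R$ modulo $D_i$ for each $i\in\Delta(\sigma'^\vee)$. Thus $h(\ind\tau)$ is obtained from the triples $\mathsf t_\chi(\tau)$ by a functor preserving direct sums. Each one-dimensional triple that can occur is the triple of a weight. This proves the first assertion.

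By \ref{F6}, the nonzero pieces of $\gr\mathsf C$ have irreducible socles, which are the images of the weights in $\mathsf C$. (If $|\Delta_\chi|<2$, this reduces by Frobenius reciprocity to $\GL_2$ or to $T$.) Hence $\gr\mathsf t_\chi(\sigma)=(\gr\mathsf C\otimes\sigma)^K$. The same formula holds for $\tau^0$ and $\tau^1$, by injectivity. Therefore
\[
0\to\gr\mathsf t_\chi(\sigma)\to\gr\mathsf t_\chi(\tau^0)\to\gr\mathsf t_\chi(\tau^1)
\]
is exact. It follows that $\mathsf t_\chi(\tau^0)=\mathsf t_\chi(\sigma)\oplus\mathsf t'$, and that $\mathsf t'\to\mathsf t_\chi(\tau^1)$ is a split injection. This proves the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $V$ be injective over $K$, and let $r:U_\sigma\to V$ be part of a basis of $h(V)$. Then there is an exact sequence
\[
0\to V/r(U_\sigma)\to V'\to\ind\tau\to0,
\]
where $\tau$ has countable dimension, $V'$ is injective over $K$, and the other basis elements of $h(V)$ are part of a basis of $h(V')$.
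\end{lemma}

\begin{proof}
Choose $\tau^0,\tau^1$ of countable dimension as in Lemma~\ref{lem:free}. Extend $r$ to $\tau^0$, and let $V'$ be the cokernel of the injection $\ind\tau^0\to V\oplus\ind\tau^1$. This gives the sequence, with $\tau$ the cokernel of $\tau^0\to\tau^1$. By the Mackey formula, each $\ind\tau^j$ is injective over $K$. So the injection splits over $K$, and $V'$ is injective over $K$. Moreover, $h(V')$ is an extension of the free cokernel in Lemma~\ref{lem:free} by $h(V)/h(U_\sigma)$. This extension splits by projectivity.
\end{proof}

\section{The irreducible $G$-representation}

From now on, $F\neq\mathbb Q_p$.

\begin{theorem}\label{thm:gl3}
There is an irreducible representation $\pi$ of $G$ with $\End_G(\pi)=k$ such that, for every weight $\sigma$, each associated prime of the $\cH$-module $\Hom_K(\sigma,\pi)$ is $(T_1)$ or $(T_2)$.
\end{theorem}

Put $\mathcal Y_i(V):=\cJ_{N_i}(V)\otimes_{k[t_i^{\pm1}]}k(t_i)$. This is a representation of $M_i\cong\GL_2(F)$ of the kind considered in Section~\ref{sec:gl2}. We call $V$ \emph{good} if the following hold.
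\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $V$ is injective over $K$, and $h(V)$ is free.
\item\label{G2} $V$ is the union of a chain $V_0\subseteq V_1\subseteq\cdots$ with $V_0$ tame and each $V_{n+1}/V_n$ isomorphic to some $U_\sigma$.
\item\label{G3} There is no eigenvector in $V$.
\item\label{G4} $\mathcal Y_1(V)$ and $\mathcal Y_2(V)$ are coherent.
\end{enumerate}
A good representation is countable, and each $V_n$ is tame by Lemma~\ref{lem:ext}.

Conditions \ref{G2}--\ref{G4} pass from $V$ to $V'\supseteq V$ whenever $V'/V\cong\ind\tau$ with $\tau$ of countable dimension. For \ref{G3} this is clear, and for \ref{G4} it follows from \eqref{eq:J} and Lemma~\ref{lem:coh}. For \ref{G2}, write $\tau=\bigcup\tau_l$ with irreducible successive quotients, and lift the $\tau_l$ to increasing finite-dimensional $K$-stable subspaces $\widetilde\tau_l\subseteq V'$. If $V_n\supseteq\widetilde\tau_l\cap V$, then $(V_n+k[G]\widetilde\tau_l)/V_n\cong\ind\tau_l$. Increasing $n$ and $l$ in turn gives the required chain.

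In particular, $\mathcal F:=\ind C^\infty(K,k)$ is good, and $V\oplus\mathcal F$ is good if $V$ is. By Lemma~\ref{lem:free}, $h(\mathcal F)$ has basis elements of every weight.

\begin{proposition}\label{prop:move}
Let $V$ be good, let $u:\sigma\to V$ be part of a basis, and let $w:\sigma\to V$ satisfy $wT_2=0$. For all large $m$, the representation $V'$ given by Lemma~\ref{lem:hull} for $r:=u\zeta^m-w$ is good. Any given finite set of nonzero vectors of $V$ remains nonzero in $V'$ for large $m$.
\end{proposition}

\begin{proof}
Since $w$ is zero in $h(V)$, the map $r$ is part of a basis, so $V'$ exists and satisfies \ref{G1}. It suffices to check the other conditions for $V/r(U_\sigma)$. Choose $V_n$ containing the given vectors and the images of $u$ and $w$. By Lemma~\ref{lem:deep}, both coordinates of $\deg r$ in $V_n$ tend to infinity with $m$. Proposition~\ref{prop:deep} then gives \ref{G2} and the last assertion. It also gives \ref{G3}, since there is no eigenvector in $V/V_n$. Finally, \ref{G4} follows from \eqref{eq:J}, Lemma~\ref{lem:coh} and the exact sequence
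\[
0\to\mathcal Y_i(V)/\mathcal Y_i(U_\sigma)\to\mathcal Y_i(V/r(U_\sigma))\to\cJ^1_{N_i}(U_\sigma)\otimes k(t_i).\qedhere
\]
\end{proof}

We refer to the map $V\to V'$ as \emph{imposing the relation} $u\zeta^m=w$. A \emph{modification} is a finite composite of such maps and of inclusions $V\to V\oplus\mathcal F$. Every modification below can be chosen so that a given finite set of nonzero vectors stays nonzero. We use the same letter for a vector or subrepresentation and for its image.

\begin{lemma}\label{lem:room}
\begin{enumerate}
\item Every nonzero finitely presented quotient $Y$ of $\mathcal Y_2(U_\sigma)/T_1$ has $\cJ_{N\cap M_2}(Y)\neq0$.
\item If $\Sigma\neq0$ satisfies \ref{G3} and \ref{G4}, then $h_{\sigma_\chi}(\Sigma)\neq0$ for some $\chi$, provided that $h(\Sigma)$ is torsion-free over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ were finite-dimensional, $\mathrm{SL}_2(F)$ would act trivially on it. Then $T_1$ would act on the generating weight as the invertible operator $(q+1)t_1$. So (1) follows from Proposition~\ref{prop:trace}.

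For (2), suppose that every $h_{\sigma_\chi}(\Sigma)$ is zero. Then $h(\Sigma)=0$ by \ref{F4}. So some nonzero $\varphi:\sigma\to\Sigma$ is killed by $T_1$ or by $T_2$; by symmetry, say $T_1$. By \ref{G3}, its annihilator is $(T_1)$. As $D_2\notin(T_1)$, \ref{F4} allows us to assume that $2\notin\Delta(\sigma)$. By Lemma~\ref{lem:JH}(1), the map $\mathcal Y_2(U_\sigma)/T_1\to\mathcal Y_2(\Sigma)$ induced by $\varphi$ is nonzero. Its image is finitely presented by \ref{G4}. Now (1) gives $\cJ_N(\Sigma)\neq0$, which contradicts Lemma~\ref{lem:JH}(2).
\end{proof}

Let $c_\chi:U_{\sigma_\chi}\to U_{\sigma_\chi^\flat}$ be a composite of the maps in \ref{F4}. There is a map $c'_\chi$ in the other direction with $c_\chi c_\chi'=\prod_{i\in\Delta_\chi}D_i$.

\begin{lemma}\label{lem:functional}
Let $V$ be good, let $\Phi\subseteq h_{\sigma_\chi}(V)$ be finite, and let $\ell:h_{\sigma_\chi}(V)\to R$ be $R$-linear. There are a modification $V\to V'$ and a basis element $u:\sigma_\chi^\flat\to V'$ such that $\varphi=uc_\chi\ell(\varphi)$ in $h(V')$ for all $\varphi\in\Phi$.
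\end{lemma}

\begin{proof}
Let $u_j:\sigma_j\to V$ run through the members of a basis that have character $\chi$. By \eqref{eq:hom}, we can write $c_\chi=b_ja_j$, where $a_j$ generates $h_{\sigma_\chi}(U_{\sigma_j})$ and $b_j\in h_{\sigma_j}(U_{\sigma_\chi^\flat})$. The $u_ja_j$ form an $R$-basis of $h_{\sigma_\chi}(V)$.

Pass to $V\oplus\mathcal F$, and take for $u$ a basis element of $h(\mathcal F)$. For the finitely many $j$ involved in $\Phi$, replace $u_j$ by $u_j':=u_j-ub_j\ell(u_ja_j)$. We still have a basis. Now impose relations $u_j'\zeta^{m_j}=0$, one at a time.
\end{proof}

The next proposition is the main step. Its proof uses both axes. We first produce a coefficient that depends only on $T_2$, and then evaluate it at $T_2=0$.

\begin{proposition}\label{prop:link}
Let $V$ be good, and for each $\chi$ let $w_\chi:\sigma_\chi^\flat\to V$ satisfy $w_\chi T_2=0$. Let $\Sigma\subseteq V\otimes k^2$ be a nonzero subrepresentation. After a modification, $\Sigma$ contains the image of $w_\chi c_\chi\otimes x$ for some $\chi$ and some nonzero $x\in k^2$.
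\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{After a modification, there are an embedding $g:U_\sigma/T_1\to V$ and a nonzero $b\in k[T_2]\otimes k^2$ such that $gb$ has image in $\Sigma$ and $h(V/\operatorname{im}g)$ is torsion-free over $R$.}

By Lemma~\ref{lem:room}(2), some $h_{\sigma_\chi}(\Sigma)$ contains a nonzero element. Apply Lemma~\ref{lem:functional} to its two coordinates, with a functional that does not kill both. Then compose with $c'_\chi$ and a power of $\zeta$. We obtain a basis element $u:\sigma\to V$ and a nonzero $b'\in\cH\otimes k^2$ such that $ub'$ has image in $\Sigma$. Write $b'\equiv T_1^eb\pmod{T_1^{e+1}}$, with $b$ as in the statement.

Impose $uT_1\zeta^m=0$ with $m\geq e$, and put $g:=u\zeta^m$. Then $g$ embeds $U_\sigma/T_1$, and $gb=ub'T_1^{m-e}T_2^m$. The cokernel of $g$ is an extension of a compact induction by the quotient of the previous $V$ by $u\zeta^m(U_\sigma)$. By Lemmas~\ref{lem:free} and~\ref{lem:hull}, $h$ is torsion-free on both.

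\medskip\noindent\textbf{Step 2.} \emph{There are $\chi$, an element $\psi\in h_{\sigma_\chi}(V)$ and a functional $\ell$ such that $\psi b\in h(\Sigma)$ and $\ell(\psi)$ is a nonzero element of $k[T_2]$.}

Put $Z:=\cJ_{N\cap M_2}(\cJ_{N_2}(U_\sigma)/T_1)$. Then
\[
Z\subseteq\cJ_N(U_\sigma/T_1)\subseteq\cJ_N(V).
\]
By Lemma~\ref{lem:room}(1), $Z^\chi\neq0$ for some $\chi$. The first quotient in this chain embeds in $\cJ_{N\cap M_2}(\cJ^1_{N_2}(U_\sigma))$, which is compactly induced from $T^0$ by \eqref{eq:J}. The second embeds in $\cJ_N(V/\operatorname{im}g)$. By Step~1 and Lemma~\ref{lem:JH}(2), $Z^\chi$ is therefore a saturated submodule of the free $R$-module $h_{\sigma_\chi}(V)$.

So $Z^\chi$ contains an element $\psi$ whose coordinates have no common factor. They generate an ideal of finite codimension in $R$, and this ideal contains a nonzero polynomial in $T_2$. This gives $\ell$. The endomorphism $T_2$ of $U_\sigma/T_1$ acts on $Z$ as $t_2$. Hence $\psi b$ is the image of $\psi$ under $\cJ_N(gb)$, and it lies in $h(\Sigma)$.

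\medskip\noindent\textbf{Step 3.} Apply Lemma~\ref{lem:functional} to $\psi$ and $\ell$. We obtain a basis element $u:\sigma_\chi^\flat\to V$ with $uc_\chi\ell(\psi)b\in h(\Sigma)$. Write $\ell(\psi)b=T_2^{e}(x+T_2b'')$ with $x\in k^2$ nonzero. For large $m$, the map $u\zeta^mc_\chi(x+T_2b'')$ has image in $\Sigma$. After we impose $u\zeta^m=w_\chi$, this map becomes $w_\chi c_\chi\otimes x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gl3}]
Start from $\mathcal F$. For each of the finitely many $\chi$, take a basis element $u$ of weight $\sigma_\chi^\flat$, impose $uT_2\zeta^m=0$, and put $w_\chi:=u\zeta^m$. This map has annihilator $(T_2)$, which does not contain $D_1D_2$. So $e_\chi:=w_\chi c_\chi(v_{\sigma_\chi})$ is nonzero. We keep every $e_\chi$ nonzero in all later modifications.

We now build a sequence of modifications $V^{(0)}\to V^{(1)}\to\cdots$. Each $V^{(n)}\otimes k^2$ is countable, so we can arrange to visit each of its elements at some later stage. If the element is still nonzero at that stage, we apply Proposition~\ref{prop:link} to the subrepresentation it generates. Let $\Pi:=\varinjlim V^{(n)}$. Then each $e_\chi$ is nonzero in $\Pi$, and every nonzero subrepresentation of $\Pi\otimes k^2$ contains some $e_\chi\otimes x$ with $x\neq0$.

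Let $\pi$ be minimal among the subrepresentations $k[G]e_\chi\subseteq\Pi$. Every nonzero subrepresentation of $\pi$ contains some $e_\chi$, so $\pi$ is irreducible. The graph of an endomorphism of $\pi$ contains some $e_\chi\otimes x$. So the endomorphism has an eigenvalue in $k$, and it is a scalar.

An eigenvector is defined by finitely many equations, so one in $\Pi$ would come from some $V^{(n)}$. By \ref{G3}, no associated prime of $\Hom_K(\sigma,\pi)$ is maximal. The module $h(\Pi)=\varinjlim h(V^{(n)})$ is torsion-free, so every nonzero associated prime contains $\zeta$. Finally, a map $\sigma\to\pi$ with zero annihilator would give $U_\sigma\cong\pi$, by \ref{F3} and \ref{F4}. This contradicts $\End_G(\pi)=k$.
\end{proof}

\section{The passage to $\GL_n$}

Inflate the representation $\pi$ of Theorem~\ref{thm:gl3} to $\GL_3(F)$. By the Jacobson density theorem, $\pi\otimes E$ is irreducible with endomorphism algebra $E$, for every extension $E/k$. The associated primes of $\Hom_K(\sigma,\pi)\otimes E$ are again among $(T_1)$ and $(T_2)$. So $\pi\otimes E$ has no Hecke eigenvalue.

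For $n>3$, let $\overline Q$ be the lower parabolic subgroup with Levi subgroup $\GL_3(F)\times\GL_{n-3}(F)$. The following argument adapts the irreducibility proof in \cite{Her11}, without choosing an eigenvalue.

\begin{theorem}\label{thm:gln}
Let $\rho'$ be an irreducible smooth $E$-representation of $\GL_{n-3}(F)$ with a central character. Then $\rho:=\Ind_{\overline Q}^{\GL_n(F)}(\pi\otimes_k\rho')$ is irreducible and has a central character. It has the same endomorphism algebra as $\rho'$, and it has no Hecke eigenvalue over any extension of $E$.
\end{theorem}

\begin{proof}
By density, $\pi\otimes_k\rho'$ is irreducible and has the same endomorphism algebra as $\rho'$. Parabolic induction is fully faithful \cite[Theorem~5.3]{Vig16}, so $\rho$ has that endomorphism algebra too.

Let $\sigma$ be a weight of $\GL_n(\cO_F)$, with corresponding Levi weight $\sigma_1\boxtimes\sigma_2$. Frobenius reciprocity gives
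\[
\Hom(\sigma,\rho)\cong\Hom(\sigma_1,\pi)\otimes_k\Hom(\sigma_2,\rho'),
\]
compatibly with the Satake transform \cite[Lemma~2.14]{Her11}. Thus $T_1$ and $T_2$ act on the first factor, $T_3$ acts trivially, and $T_4$ acts by an operator $T'$ on the second factor. In particular, $T_1$ and $T_2$ have no common eigenvector over any extension of $E$.

We claim that $T_3^2-T_2T_4=1-T_2\otimes T'$ is injective on this space. By Theorem~\ref{thm:gl3}, $\Hom(\sigma_1,\pi)[1/T_2]$ is torsion-free, hence flat, over $k[T_2]$. The operator is injective on $k[T_2]\otimes\Hom(\sigma_2,\rho')$. So any element of its kernel is killed by a power of $T_2$. Being fixed by $T_2\otimes T'$, that element is zero.

By the claim and \ref{F4}, every nonzero subrepresentation of $\rho$ contains a weight $\sigma$ with $3\notin\Delta(\sigma)$. By \ref{F5}, such a weight generates $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
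For (1), take $\pi\otimes E$ if $n=3$. If $n>3$, apply Theorem~\ref{thm:gln} with $\rho'$ trivial, over $E$ and over each extension of $E$. For (2), we have $n-3>1$. By \cite[Theorem~1.1(2)]{LS26}, there is an irreducible smooth $E$-representation $\rho'$ of $\GL_{n-3}(F)$ with a central character and the prescribed endomorphism algebra. Apply Theorem~\ref{thm:gln} to it.
\end{proof}

\end{document}
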